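\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gm}{\mathfrak m}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\tI}{\mathtt I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sW}{\mathsf W}
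\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}

\title{A Weyl module stratification of integrable representations over algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato and Loktev proved that an integrable highest weight module of an affine Lie algebra is filtered by global Weyl modules of $\g[z]$. We replace the affine line by an integral affine curve $\Sigma$ of any genus, and place an integrable module at each point at infinity. We show that their tensor product is filtered by global Weyl modules of $\g\otimes\C[\Sigma]$, twisted by vector bundles on configuration spaces, if and only if $\Sigma$ is smooth. We compute the ranks and first Chern classes of these bundles from Verlinde numbers and level-restricted Kostka polynomials. It follows that the twist cannot be removed in positive genus.
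\end{abstract}

\section*{Introduction}

The current algebra $\g[z]$ of a complex simple Lie algebra $\g$ consists of the $\g$-valued functions on the affine line. Expansion at infinity embeds it into the affine Lie algebra $\wg$, so it acts on the integrable highest weight modules $L_k(\la)$. Kato and Loktev \cite{KL} proved that $L_k(\la)$ is filtered by the global Weyl modules of Chari--Pressley \cite{CP}, with level-restricted Kostka polynomials as graded multiplicities. Their theorem builds on the BGG reciprocity \cite{BCM,CI} and explains character identities of Cherednik--Feigin \cite{CF}. In simply-laced and twisted types, Kato \cite{Kat} later refined it to a hierarchy of filtrations indexed by a level. All these results concern the affine line, and their proofs use the grading of $\g[z]$.

The objects involved exist on every curve. Let $X$ be an integral projective curve with distinct smooth points $p_1,\ldots,p_n$ ($n\ge1$). We put $\Sigma:=X\setminus\{p_1,\ldots,p_n\}$ and $A:=\C[\Sigma]$. Given a level $k\ge1$ and level $k$ dominant weights $\la_1,\ldots,\la_n\in P_+^k$, the Lie algebra $\g\otimes A$ acts on
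$$L:=L_k(\la_1)\otimes\cdots\otimes L_k(\la_n)$$
by expansion at the $p_i$. This is the basic module in the theory of conformal blocks \cite{TUY}. On the other hand, each dominant weight $\mu$ has a global Weyl module $W_A(\mu)$ of $\g\otimes A$ \cite{FL,CFK}. It carries a commuting action of the ring $A_\mu$ of functions on a colored configuration space of $\Sigma$. In this paper we determine the curves over which $L$ is filtered by these modules.

As there is no grading, we use the canonical filtration. Let $\cF^\mu L$ be the submodule generated by the weight spaces whose height is at least that of $\mu$. Its $\mu$-th layer $\gr_\mu L$ is always a quotient of
$$W_A(\mu)\otimes_{A_\mu}\cV_\mu(L),\qquad\text{where}\quad \cV_\mu(L):=\bigl(L/(\gn^-\otimes A)L\bigr)_\mu .$$
We say that $L$ \emph{admits a Weyl filtration} if $\bigcap_\mu\cF^\mu L=0$, all these quotient maps are isomorphisms, and every $\cV_\mu(L)$ is a projective $A_\mu$-module (Definition \ref{defW}). Our main result is:

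\begin{fthm}\label{f1}
The $\g\otimes A$-module $L$ admits a Weyl filtration if and only if $X$ is smooth.
\end{fthm}

The case $X=\mathbb P^1$, $n=1$ is the theorem of \cite{KL}. In general the multiplicities are vector bundles, and their ranks combine the Verlinde formula with the level-restricted Kostka polynomials $P^{(k)}_{\mu,\nu}(q)$.

\begin{fthm}\label{f2}
Let $X$ be smooth. Then $\cV_\mu(L)$ is a vector bundle on $\Spec A_\mu$ of rank
$$r_\mu=\sum_{\nu\in P_+^k}\sN(\nu)\,P^{(k)}_{\mu,\nu}(1),$$
where $\sN(\nu)$ is the dimension of the space of conformal blocks on $X$ with weights $\la_1,\ldots,\la_n,\nu^*$. Its fibers are the coinvariants of $L$ tensored with local Weyl modules.
\end{fthm}

Thus the dimension of these coinvariants does not jump when points collide. This extends \cite[Theorem 3]{KL} to every genus. One may ask whether the bundles are trivial, so that $\gr_\mu L$ is a direct sum of copies of $W_A(\mu)$. We answer this by computing their first Chern classes (Theorem \ref{chern}).

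\begin{fthm}\label{f3}
Let $X$ be smooth of positive genus. Then $r_\mu\ne0$ for infinitely many $\mu$, and $c_1(\cV_\mu(L))\ne0$ for all but finitely many of them. Consequently, for arbitrary $X$ and $n=1$, the layers $\gr_\mu L$ are all direct sums of global Weyl modules if and only if $X\cong\mathbb P^1$.
\end{fthm}

Theorem \ref{f1} also settles the question for every current subalgebra of $\wg$ that contains a function with a pole.

\begin{fthm}\label{f4}
Let $A\subset\C(\!(\xi)\!)$ be a subalgebra, not contained in $\C[\![\xi]\!]$, such that $\g\otimes A$ is a Lie subalgebra of $\wg$. For $k\ge1$ and $\la\in P_+^k$, the $\g\otimes A$-module $L_k(\la)$ admits a Weyl filtration if and only if $A$ is integrally closed.
\end{fthm}

The theorem of \cite{KL} is an input to our proofs. We show that the existence of a Weyl filtration can be tested on jets at finitely many points of $\Sigma$. At smooth points, the jets of $L$ are those of a sum of integrable modules over copies of the affine line. This last fact is a form of the propagation of vacua \cite{TUY}, and our proof of it adapts Beauville's argument \cite[\S3]{Bea}; see Teleman \cite{Tel95,Tel98} for cohomological versions. The two negative results come from growth estimates as $\mu\to\infty$. They refer to the canonical filtration. For singular $X$, what we disprove is the projectivity of the $\cV_\mu(L)$; we do not decide whether the quotient maps above are injective.

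Section one fixes notation and collects the results that we quote. Section two constructs the Weyl filtration for smooth curves and proves Theorem \ref{f2}. Section three treats singular curves and completes the proofs of Theorems \ref{f1} and \ref{f4}. Section four computes the first Chern class and proves Theorem \ref{f3}.

\section{Preliminaries}\label{prelim}

We work over $\C$, and associative algebras denoted by $A,B,R$ are commutative and unital. For a module $M$ over a Lie algebra $\mathfrak a$, we write $H_0(\mathfrak a;M):=M/\mathfrak aM$. We denote the invariants by $M^{\mathfrak a}$ and the full dual by $M^*$.

\subsection{Simple Lie algebras}

Let $\g=\gn^-\oplus\h\oplus\gn$ be a simple Lie algebra with simple roots $\al_i$, simple coroots $\al_i^\vee$ and fundamental weights $\varpi_i$ ($i\in\tI$). Let $Q\subset P$ be the root and weight lattices, and $P_+$ the set of dominant weights. We normalize the invariant form by $(\vartheta,\vartheta)=2$ for the highest root $\vartheta$. We choose root vectors $E_\vartheta,F_\vartheta$ of weights $\pm\vartheta$ with $[E_\vartheta,F_\vartheta]=\vartheta^\vee$. For $\mu\in P_+$, let $V(\mu)$ be the simple module and $\mu^*$ the highest weight of its dual. We put
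$$m_i(\mu):=\langle\al_i^\vee,\mu\rangle,\qquad|\mu|:=\sum_im_i(\mu),\qquad P_+^k:=\{\mu\in P_+\mid\langle\vartheta^\vee,\mu\rangle\le k\}.$$
A module is \emph{$\g$-integrable} if it is a sum of finite-dimensional $\g$-modules. The twist of a $\g\otimes A$-module $M$ by the Chevalley involution of $\g$ is denoted by $M^\theta$.

We fix an injective homomorphism $\hgt:P\to\mathbb R$ that is positive on all $\al_i$ and $\varpi_i$, for instance a generic perturbation of the usual height. Only finitely many dominant weights have height below a given bound.

\subsection{Affine Lie algebras}\label{aff}

The affine Lie algebra is $\wg=\g(\!(\xi)\!)\oplus\C K$, where $K$ is central and
$$[\mathsf a\otimes f,\mathsf b\otimes g]=[\mathsf a,\mathsf b]\otimes fg+(\mathsf a,\mathsf b)\Res(g\,df)K.$$
A module is \emph{smooth} if each vector is killed by $\g\otimes\xi^N\C[\![\xi]\!]$ for some $N$. It is \emph{integrable} if it is smooth and the Chevalley generators act locally nilpotently. In that case $\mathsf a\otimes f$ acts locally nilpotently for every $f\in\C(\!(\xi)\!)$ and every conjugate $\mathsf a$ of a root vector of $\g$. We fix a level $k\in\Z_{>0}$ throughout.

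\begin{thm}[{\cite[Chapters 10--12]{Kac}, \cite[\S3]{DLM}}]\label{int}
Every integrable $\wg$-module of level $k$ is a direct sum of the simple modules $L_k(\nu)$, $\nu\in P_+^k$. The module $L_k(\nu)$ is $\Z_{\ge0}$-graded with $\deg\xi=-1$, its graded pieces are finite-dimensional, and its degree zero part is $V(\nu)$. It has infinitely many $\h$-weights. If the weight $\mu$ occurs in degree $j$, then $2kj\ge(\mu,\mu)-(\nu,\nu)$.
\end{thm}

We regard $L_k(\nu)$ as a graded $\g[z]$-module by $z=\xi^{-1}$. The graded dual of $L_k(\nu^*)$, viewed as a $\g[\xi]$-module, becomes this $\g[z]$-module when $\xi$ is renamed $z$.

The Sugawara construction \cite[\S12.8]{Kac} attaches to each vector field $\zeta\in\C(\!(\xi)\!)\partial_\xi$ an operator $S(\zeta)$ on smooth modules of level $k$. We have $S(\xi^{j+1}\partial_\xi)=-\mathsf L_j$ for the usual Virasoro operators $\mathsf L_j$, and
\begin{equation}\label{sug}
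[S(\zeta),\mathsf a\otimes f]=\mathsf a\otimes\zeta(f),\qquad[S(\zeta),S(\eta)]=S([\zeta,\eta])+\kappa(\zeta,\eta).
\end{equation}
The scalar $\kappa(\zeta,\eta)$ is independent of the module, and it vanishes if $\zeta$ and $\eta$ are regular. On $L_k(\nu)$ the operator $\mathsf L_j$ has degree $-j$, and $\mathsf L_0=\deg+h_\nu$ for a constant $h_\nu=h_{\nu^*}\ge0$.

\subsection{Weyl modules}

For an algebra $A$ and $\mu\in P_+$, the \emph{global Weyl module} $W_A(\mu)$ is the $\g\otimes A$-module generated by a vector $w_\mu$ of weight $\mu$, subject to $(\gn\otimes A)w_\mu=0$ and $\dim U(\g)w_\mu<\infty$. Let $A_\mu$ be the quotient of $U(\h\otimes A)$ by the annihilator of $w_\mu$. It acts on $W_A(\mu)$ by $\g\otimes A$-endomorphisms, and $W_A(\mu)_\mu\cong A_\mu$. We abbreviate $W_{\C[z]}(\mu)$ to $W(\mu)$.

\begin{thm}[{Chari--Fourier--Khandai \cite[\S\S4, 6]{CFK}}]\label{CFK}
Let $A$ be finitely generated. Then $A_\mu$ is a finitely generated algebra, and $W_A(\mu)$ is a finitely generated $A_\mu$-module. If $A$ is also reduced, then
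$$A_\mu\cong\bigotimes_{i\in\tI}\bigl(A^{\otimes m_i(\mu)}\bigr)^{\mathfrak S_{m_i(\mu)}},$$
where $\al_i^\vee\otimes f$ corresponds to $\sum1\otimes\cdots\otimes f\otimes\cdots\otimes1$ in the $i$-th factor.
\end{thm}

Hence, for $A$ finitely generated and reduced, the closed points of $\Spec A_\mu$ are the divisors
\begin{equation}\label{divisor}
D=\mu_1x_1+\cdots+\mu_mx_m,\qquad\mu_a\in P_+,\quad\mu_1+\cdots+\mu_m=\mu,
\end{equation}
where the $x_a$ are distinct closed points of $\Spec A$. We allow $\mu_a=0$ and always take $m\ge1$. The value of $h\otimes f$ at $D$ is $\sum_a\langle h,\mu_a\rangle f(x_a)$. Let $\gm_D\subset A_\mu$ be the ideal of $D$. For an $A_\mu$-module $M$, we write $M/\gm_D^j$ for $M/\gm_D^jM$. The module $W_A(\mu)/\gm_D$ is the \emph{local Weyl module} at $D$. We put $I_N:=(\gm_{x_1}\cdots\gm_{x_m})^N\subset A$.

\begin{lem}\label{supp}
For each $j\ge1$, the ideal $\g\otimes I_N$ annihilates $W_A(\mu)/\gm_D^j$ for $N\gg0$.
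\end{lem}

\begin{proof}
The module $M:=W_A(\mu)/\gm_D^j$ is finite-dimensional. Every ideal of $\g\otimes A$ has the form $\g\otimes J$ \cite[\S2]{CFK}, so $\g\otimes A/J$ acts faithfully on $M$ for some $J$ of finite codimension. Suppose that $A/J$ has a local factor $B$, with unit $\epsilon$, at a point other than the $x_a$. Then $\h\otimes\epsilon$ acts semisimply on $M$, and its only eigenvalue on $M_\mu=A_\mu/\gm_D^j$ is zero. Since $\gn\otimes B$ kills $M_\mu$, so does $\g\otimes\epsilon$. These two subalgebras generate the ideal $\g\otimes B$, and $M_\mu$ generates $M$. Thus $\g\otimes B$ kills $M$, a contradiction.
\end{proof}

\subsection{Conformal coinvariants}\label{cc}

Let $X$, $p_i$, $\Sigma$, $A$ and $L$ be as in the Introduction, with a formal coordinate chosen at each $p_i$. By the residue theorem, $L$ is a $\g$-integrable $\g\otimes A$-module.

Let $\vec x=(x_1,\ldots,x_m)$ be distinct smooth points of $\Sigma$ with formal coordinates $t_a$. We put $A^\circ:=\C[\Sigma\setminus\vec x]$. For $\vec\nu\in(P_+^k)^m$, we define
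$$L_k(\vec\nu^*):=L_k(\nu_1^*)\otimes\cdots\otimes L_k(\nu_m^*),\qquad CC(\vec x,\vec\nu):=H_0\bigl(\g\otimes A^\circ;L\otimes L_k(\vec\nu^*)\bigr),$$
where $L_k(\nu_a^*)$ is placed at $x_a$. By the Riemann--Roch theorem, $A^\circ$ is dense in the sum of the local fields at the $p_i$. It is also dense in the sum of the local fields at the $x_a$.

The level $k$ fusion ring is commutative, with basis $\{[\sigma]\}_{\sigma\in P_+^k}$, unit $[0]$ and non-negative structure constants. The coefficient of $[0]$ in $[\sigma][\sigma']$ is $\delta_{\sigma',\sigma^*}$.

\begin{thm}[Tsuchiya--Ueno--Yamada \cite{TUY}, see also \cite{Bea}]\label{TUY}
Let $X$ be smooth of genus $\gamma$. Then $\dim CC(\vec x,\vec\nu)$ equals the coefficient $\sN(\vec\nu)$ of $[0]$ in
$$[\la_1]\cdots[\la_n]\,[\nu_1^*]\cdots[\nu_m^*]\,\Bigl(\sum_{\sigma\in P_+^k}[\sigma][\sigma^*]\Bigr)^\gamma .$$
\end{thm}

A product of basis elements is never zero, as one sees by multiplying it with the dual elements. Therefore
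\begin{equation}\label{nonvan}
\text{for all }\nu_1,\ldots,\nu_{m-1}\text{ there exists }\nu_m\text{ with }\sN(\nu_1,\ldots,\nu_m)\ne0.
\end{equation}

\section{The Weyl filtration}

\subsection{The canonical filtration}

In this subsection $A$ is any finitely generated algebra, and $M$ is a $\g$-integrable $\g\otimes A$-module. For $\mu\in P_+$, let $\cF^\mu M$ (resp.\ $\cF^{>\mu}M$) be the submodule generated by the weight spaces $M_\nu$ with $\hgt\,\nu\ge\hgt\,\mu$ (resp.\ $\hgt\,\nu>\hgt\,\mu$); cf.\ \cite{BCM}. Then $\cF^0M=M$, and $\cF^{>\mu}M=\cF^{\mu'}M$ for the dominant weight $\mu'$ that follows $\mu$ in the order of height. We put
$$\gr_\mu M:=\cF^\mu M/\cF^{>\mu}M,\qquad\cV_\mu(M):=\bigl(M/(\gn^-\otimes A)M\bigr)_\mu.$$

\begin{lem}\label{can}
\
\begin{enumerate}
\item The space $\cV_\mu(M)=(\gr_\mu M)_\mu$ is an $A_\mu$-module, and there is a surjection
$$\pi_\mu:\sW_\mu(M):=W_A(\mu)\otimes_{A_\mu}\cV_\mu(M)\longrightarrow\gr_\mu M$$
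that is natural in $A$ and $M$.
\item We have $\cV_\mu(M)\cong H_0(\g\otimes A;W_A(\mu)^\theta\otimes M)$ as $A_\mu$-modules. If $M$ is finitely generated, then $\cV_\mu(M)$ and $\sW_\mu(M)$ are finitely generated over $A_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of the weight spaces of height greater than $\hgt\,\mu$ is stable under $(\h\oplus\gn)\otimes A$. By the PBW theorem it generates $\cF^{>\mu}M$ over $\gn^-\otimes A$. Hence $\cF^{>\mu}M$ and $(\gn^-\otimes A)M$ have the same weight $\mu$ part. The space $(\gr_\mu M)_\mu$ generates $\gr_\mu M$ and is killed by $\gn\otimes A$. So each of its vectors is the image of $w_\mu$ under a unique map $W_A(\mu)\to\gr_\mu M$. This proves the first assertion.

A map $W_A(\mu)^\theta\to M^*$ is the same as a $\g$-finite functional of weight $-\mu$ that is killed by $\gn^-\otimes A$. The finiteness is automatic, because such a functional is supported on the $V(\mu)$-isotypic part of $M$. Thus $u\mapsto w_\mu\otimes u$ induces an $A_\mu$-linear map $\cV_\mu(M)\to H_0(\g\otimes A;W_A(\mu)^\theta\otimes M)$ whose dual is bijective. If a finite-dimensional subspace $M^0$ generates $M$, then these coinvariants form a quotient of $W_A(\mu)^\theta\otimes M^0$, and Theorem \ref{CFK} applies.
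\end{proof}

\begin{defn}\label{defW}
The module $M$ \emph{admits a Weyl filtration} if $\bigcap_\mu\cF^\mu M=0$ and, for every $\mu\in P_+$, the map $\pi_\mu$ is bijective and $\cV_\mu(M)$ is a projective $A_\mu$-module.
\end{defn}

\begin{thm}[{Kato--Loktev \cite[Theorems 1 and 2]{KL}}]\label{KL}
For $\nu\in P_+^k$, the $\g[z]$-module $L_k(\nu)$ admits a Weyl filtration. Moreover, $\cV_\mu(L_k(\nu))\cong\C[z]_\mu\otimes\sK_{\mu,\nu}$ is a graded free module, and the graded dimension of $\sK_{\mu,\nu}$ is the level-restricted Kostka polynomial $P^{(k)}_{\mu,\nu}(q)$.
\end{thm}

\begin{rem}
In \cite{KL} the result is stated for some separated graded filtration whose subquotients are shifts of the $W(\mu)$. The above form follows. An extension $0\to W(\mu')\to E\to W(\mu)\to0$ splits unless $\mu'>\mu$ in the dominance order, since a lift of $w_\mu$ is then killed by $\gn[z]$. So a finite filtration of this kind can be rearranged in the order of height. It then refines $\{\cF^\mu\}$, and each $\gr_\mu$ is a direct sum of shifts of $W(\mu)$. This applies to the quotients of $L_k(\nu)$ by the steps of the filtration, and these agree with $L_k(\nu)$ in any prescribed range of degrees.
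\end{rem}

Note that $\sK_{\mu,\nu}$ is a graded quotient of $L_k(\nu)_\mu$, and that $\sK_{\nu,\nu}\ne0$.

Let $R:=\C[z]\times\cdots\times\C[z]$ ($m$ factors), graded by $\deg z=1$. Then $\g\otimes R=\g[z]^{\oplus m}$, and $\g$ is embedded diagonally.

\begin{lem}\label{prod}
Let $M:=L_k(\nu_1)\boxtimes\cdots\boxtimes L_k(\nu_m)$, viewed as a $\g\otimes R$-module. Then $\pi_\mu$ is bijective, and
$$R_\mu=\prod_{\vec\mu}\bigotimes_a\C[z]_{\mu_a},\qquad\cV_\mu(M)=\bigoplus_{\vec\mu}\bigotimes_a\cV_{\mu_a}(L_k(\nu_a)),$$
where $\vec\mu$ runs over the decompositions $\mu=\mu_1+\cdots+\mu_m$ in $P_+$.
\end{lem}

\begin{proof}
The formula for $R_\mu$ follows from Theorem \ref{CFK}. Consider the summand of $W_R(\mu)$ cut out by the idempotent of $\vec\mu$. It is generated by a vector that is killed by $\gn\otimes R$ and has weight $\mu_a$ for the $a$-th copy of $\h$. Since $W_R(\mu)$ has finitely many weights, this vector generates a finite-dimensional module over each copy of $\g$. Comparing defining relations, we find that the summand is $W(\mu_1)\boxtimes\cdots\boxtimes W(\mu_m)$.

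As $\hgt$ is additive, $\cF^\mu M$ is the sum of the $\bigotimes_a\cF^{\mu_a}L_k(\nu_a)$ with $\sum_a\hgt\,\mu_a\ge\hgt\,\mu$. As $\hgt$ is injective, we obtain $\gr_\mu M=\bigoplus_{\vec\mu}\bigotimes_a\gr_{\mu_a}L_k(\nu_a)$. Now apply Theorem \ref{KL} to each factor.
\end{proof}

For an ideal $I\subset A$, we put $M_I:=M/(\g\otimes I)M$. It is a module over $\g\otimes A/I$, and we form $\cV_\mu(M_I)$ and $\sW_\mu(M_I)$ over $A/I$.

\begin{lem}\label{trunc}
Let $A$ be reduced, let $D$ be as in \eqref{divisor}, and let $j\ge1$. For $N\gg0$, the natural maps
$$A_\mu\to(A/I_N)_\mu,\qquad\cV_\mu(M)\to\cV_\mu(M_{I_N}),\qquad\sW_\mu(M)\to\sW_\mu(M_{I_N})$$
become isomorphisms modulo $\gm_D^j$.
\end{lem}

\begin{proof}
The defining relations give $W_{A/I}(\mu)=W_A(\mu)_I$. By Lemma \ref{supp}, we have $W_A(\mu)/\gm_D^j=W_{A/I_N}(\mu)/\gm_D^j$ for $N\gg0$. Its weight $\mu$ part gives the first isomorphism. Since $\g\otimes I_N$ kills this module, Lemma \ref{can} (2) gives the second one. The third is the tensor product of these identifications.
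\end{proof}

\subsection{Jets of integrable modules}

We return to the notation of \S\ref{cc}. The curve $X$ may be singular.

\begin{lem}[cf.\ \cite{Sor}]\label{fin}
For each non-zero ideal $I\subset A$, the module $L$ is finitely generated over $U(\g\otimes I)$. In particular, $L_I$ is finite-dimensional.
\end{lem}

\begin{proof}
Let $\cO_p\subset\cK_p$ be the sums of the complete local rings and of the local fields at the $p_i$. By Riemann--Roch, $I+\cO_p$ has finite codimension in $\cK_p$. The conjugates of $E_\vartheta$ span $\g$. Hence $\g\otimes(I+\cO_p)$ has a complement in $\g\otimes\cK_p$ spanned by elements $y_1,\ldots,y_s$ that act locally nilpotently on $L$. The PBW theorem gives
$$L=U(\g\otimes I)\cdot\C[y_1]\cdots\C[y_s]\bigl(V(\la_1)\otimes\cdots\otimes V(\la_n)\bigr),$$
and the second factor is finite-dimensional.
\end{proof}

The coordinates $t_a$ identify $A/I_N$ with $R/(z^N)$. We define a graded $\g\otimes R$-module by
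$$L^\loc:=\bigoplus_{\vec\nu\in(P_+^k)^m}CC(\vec x,\vec\nu)\otimes\bigl(L_k(\nu_1)\boxtimes\cdots\boxtimes L_k(\nu_m)\bigr),$$
where $CC(\vec x,\vec\nu)$ is a multiplicity space of degree zero. We also consider the map
$$\Psi:\cH:=\bigoplus_{\vec\nu}CC(\vec x,\vec\nu)^*\otimes L_k(\vec\nu^*)\longrightarrow L^*,\qquad\Psi(\phi\otimes v)(u):=\phi(u\otimes v).$$

\begin{prop}\label{jets}
For every $N\ge1$, the map $\Psi$ restricts to an isomorphism $\cH^{\g\otimes I_N}\cong(L_{I_N})^*$. The spaces $CC(\vec x,\vec\nu)$ are finite-dimensional, and the transpose of $\Psi$ is an isomorphism of $\g\otimes A/I_N$-modules
$$L_{I_N}\cong(L^\loc)_{(z^N)}.$$
\end{prop}

\begin{proof}
Put $\cO_x:=\bigoplus_a\C[\![t_a]\!]$ and $\cK_x:=\bigoplus_a\C(\!(t_a)\!)$. Let $\wg_x$ be the central extension of $\g\otimes\cK_x$ given by the sum of the residues. It has the subalgebra $\wg^\circ:=\g\otimes A^\circ\oplus\C K$. By the residue theorem, $L^*$ is a $\wg^\circ$-module of level $k$, and $\Psi$ is $\wg^\circ$-equivariant.

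Since $A^\circ$ is dense in $\cK_x$, a $\wg^\circ$-submodule of a smooth $\wg_x$-module is $\wg_x$-stable. Hence $\ker\Psi=\bigoplus_{\vec\nu}C_{\vec\nu}\otimes L_k(\vec\nu^*)$ for some subspaces $C_{\vec\nu}\subset CC(\vec x,\vec\nu)^*$. The elements of $C_{\vec\nu}$ vanish identically, so $\Psi$ is injective.

The space $M:=(L_{I_N})^*=(L^*)^{\g\otimes I_N}$ is a finite-dimensional $\g\otimes\cO_x$-module by Lemma \ref{fin}. We have $A^\circ+\cO_x=\cK_x$ and $A^\circ\cap\cO_x=A$. Therefore
$$U(\wg_x)\otimes_{U(\g\otimes\cO_x\oplus\C K)}M\cong U(\wg^\circ)\otimes_{U(\g\otimes A\oplus\C K)}M,$$
where $K$ acts on $M$ by $k$. This module is smooth and is locally finite over $\g\otimes\cO_x$. The inclusion $M\subset L^*$ extends to a $\wg^\circ$-map from it to $L^*$. By density, the image $\widehat M$ is a smooth $\wg_x$-module generated by $M$.

\begin{claim}
The module $\widehat M$ is integrable at each $x_a$.
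\end{claim}

\begin{proof}
The Chevalley generators other than $E_\vartheta\otimes t_a^{-1}$ lie in $\g\otimes\cO_x$ and act locally nilpotently. Choose $s\in A$ with a simple zero at $x_a$ and with zeros of order at least $N$ at the other $x_b$. In the affine Lie algebra at $x_a$, the elements
$$E:=F_\vartheta\otimes s,\qquad F:=E_\vartheta\otimes s^{-1},\qquad[E,F]=K-\vartheta^\vee$$
span a copy of $\mathfrak{sl}_2$. The $\mathfrak{sl}_2$-module $M':=\C[F]M\subset\widehat M$ belongs to the category $\mathcal O$. The global element $F_\vartheta\otimes s\in\g\otimes A$ acts on $M'$ as $E$, because its components at the other $x_b$ kill $M$ and commute with $F$.

Suppose that $M'$ is infinite-dimensional. Its composition factors are finite-dimensional modules and simple Verma modules, with at least one of the latter. Thus $E$ is bijective between the sufficiently negative weight spaces, which are not all zero. We obtain a non-zero vector $\phi\in\bigcap_jE^jM'$. However, $F_\vartheta\otimes s$ acts locally nilpotently on $L$, so $\phi\in L^*$ vanishes on every vector. This is a contradiction.

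Hence $F$ acts locally nilpotently on $M$. Since $\mathrm{ad}\,F$ is nilpotent, the same holds on $\widehat M$. Finally, $E_\vartheta\otimes t_a^{-1}$ differs from a multiple of $F$ by an element of $E_\vartheta\otimes\C[\![t_a]\!]$. That element acts locally nilpotently and commutes with $F$.
\end{proof}

By Theorem \ref{int}, the module $\widehat M$ is a direct sum of modules $L_k(\vec\nu^*)$. The inclusion of such a summand into $L^*$ is an element of $CC(\vec x,\vec\nu)^*$. Thus $M\subset\Psi(\cH)$, and the first assertion follows from the injectivity of $\Psi$.

The space $\cH^{\g\otimes I_N}$ contains $CC(\vec x,\vec\nu)^*\otimes\bigotimes_aV(\nu_a^*)$, so $CC(\vec x,\vec\nu)$ is finite-dimensional. By \S\ref{aff}, the dual of the $\g\otimes t_a^N\C[\![t_a]\!]$-invariants of $L_k(\nu_a^*)$ is $L_k(\nu_a)_{(z^N)}$. This gives the last assertion.
\end{proof}

\subsection{The main theorem}

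\begin{prop}\label{local}
Let $D=\sum_a\mu_ax_a$ be a point of $\Spec A_\mu$ such that all $x_a$ are smooth points of $\Sigma$.
\begin{enumerate}
\item The localization of $\cV_\mu(L)$ at $\gm_D$ is free, and
\begin{equation}\label{fiber}
\cV_\mu(L)/\gm_D\cong\bigoplus_{\vec\nu}CC(\vec x,\vec\nu)\otimes\sK_{\mu_1,\nu_1}\otimes\cdots\otimes\sK_{\mu_m,\nu_m}.
\end{equation}
\item The kernel of $\pi_\mu$ is contained in $\gm_D^j\,\sW_\mu(L)$ for every $j\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gm\subset R_\mu$ be the graded maximal ideal of the divisor that has weight $\mu_a$ at the origin of the $a$-th line. Fix $j$. We apply Lemma \ref{trunc} to $(A,L)$ and to $(R,L^\loc)$. For $N\gg0$, Proposition \ref{jets} then yields compatible isomorphisms
\begin{equation}\label{compare}
\begin{gathered}
A_\mu/\gm_D^j\cong R_\mu/\gm^j,\qquad\cV_\mu(L)/\gm_D^j\cong\cV_\mu(L^\loc)/\gm^j,\\
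\sW_\mu(L)/\gm_D^j\cong\sW_\mu(L^\loc)/\gm^j.
\end{gathered}
\end{equation}
By Lemma \ref{prod} and Theorem \ref{KL}, the module $\cV_\mu(L^\loc)/\gm^j$ is free over $R_\mu/\gm^j$. For $j=1$ it is the right-hand side of \eqref{fiber}. The module $\cV_\mu(L)$ is finitely generated by Lemmas \ref{fin} and \ref{can}. So the first assertion follows from the local criterion for flatness.

For the second, put $L_N:=L_{I_N}\cong(L^\loc)_{(z^N)}$. The maps $L^\loc\to L_N$ and $W_R(\mu)\to W_{R/(z^N)}(\mu)$ are bijective in degrees less than $N$, and all the gradings are non-negative. Hence the maps $\sW_\mu(L^\loc)\to\sW_\mu(L_N)$ and $\gr_\mu L^\loc\to\gr_\mu L_N$ are also bijective in degrees less than $N$. By Lemma \ref{prod}, the kernel of $\pi_\mu$ on $\sW_\mu(L_N)$ is therefore concentrated in degrees at least $N$.

The graded space $\sW_\mu(L^\loc)/\gm^j$ is finite-dimensional and does not depend on $N$. Take $N$ larger than its top degree and large enough for \eqref{compare}. Let $y\in\sW_\mu(L)$ satisfy $\pi_\mu(y)=0$. By naturality, the image of $y$ in $\sW_\mu(L_N)$ is killed by $\pi_\mu$, so it has only components of degree at least $N$. Its image in $\sW_\mu(L^\loc)/\gm^j\cong\sW_\mu(L)/\gm_D^j$ is thus zero.
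\end{proof}

\begin{thm}\label{main}
If $X$ is smooth, then $L$ admits a Weyl filtration. For every decomposition $\mu=\mu_1+\cdots+\mu_m$ in $P_+$, the rank of $\cV_\mu(L)$ is
\begin{equation}\label{rank}
r_\mu=\sum_{\vec\nu}\sN(\vec\nu)\prod_aP^{(k)}_{\mu_a,\nu_a}(1).
\end{equation}
\end{thm}

\begin{proof}
Proposition \ref{local} applies to every closed point $D$ of the irreducible variety $\Spec A_\mu$. Hence $\cV_\mu(L)$ is projective, and \eqref{rank} follows from \eqref{fiber} and Theorem \ref{TUY}. The $A_\mu$-module $\sW_\mu(L)$ is finitely generated, so $\bigcap_{D,j}\gm_D^j\sW_\mu(L)=0$ by Krull's theorem. Thus $\pi_\mu$ is injective.

It remains to show that the filtration is separated. Take $m=1$. Since $L_{I_N}$ is finite-dimensional, $\cF^\mu L\subset(\g\otimes I_N)L$ when $\hgt\,\mu$ is large. It suffices to prove that $L':=\bigcap_N(\g\otimes I_N)L$ is zero. By Proposition \ref{jets}, $L'$ is the common kernel of the functionals in $\Psi(\cH)$, so it is stable under $\g\otimes A^\circ$. By density, it is stable under the affine Lie algebras at all the $p_i$, over which $L$ is simple. We have $\cH\ne0$ by \eqref{nonvan}, and hence $L'\ne L$. Therefore $L'=0$.
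\end{proof}

The case $m=1$ of \eqref{rank} and Lemma \ref{can} (2) prove Theorem \ref{f2}.

\begin{rem}
Let $X=\mathbb P^1$ with marked points $0$ and $\infty$. Then $L$ is the tensor product of a highest and a lowest weight module over $\g[z,z^{-1}]$. Projective $A_\mu$-modules are free in this case by Swan's theorem \cite{Swa}, so the layers are direct sums of global Weyl modules of the loop algebra. This case is close to the cell filtration of Beck--Nakajima \cite{BN} for quantum affine algebras.
\end{rem}

\section{Singular curves}

We keep the notation of \S\ref{cc}. The following result completes the proof of Theorem \ref{f1}.

\begin{thm}\label{sing}
If $X$ is singular, then $\cV_\mu(L)$ is not projective for some $\mu\in P_+$.
\end{thm}

\begin{proof}
Assume that each $\cV_\mu(L)$ is projective. It has a constant rank $r_\mu$, since $\Spec A_\mu$ is irreducible. Let $\overline A\ne A$ be the normalization of $A$. Then $L$ is also a $\g\otimes\overline A$-module. By Theorem \ref{main}, its multiplicity module $\overline\cV_\mu$ is projective over $\overline A_\mu$, of some rank $\overline r_\mu$. There is an $A_\mu$-linear surjection $\cV_\mu(L)\to\overline\cV_\mu$.

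By Nakayama's lemma, $\dim\overline A/\gm_s\overline A\ge2$ for some point $s\in\Sigma$. Let $B$ be a two-dimensional quotient algebra of $\overline A/\gm_s\overline A$. By Theorem \ref{CFK}, the algebra
$$B':=\bigotimes_i\bigl(B^{\otimes m_i(\mu)}\bigr)^{\mathfrak S_{m_i(\mu)}}$$
is a quotient of $\overline A_\mu$. Its dimension is $\prod_i(m_i(\mu)+1)\ge|\mu|+1$. The image of $A$ in $B$ is $\C$, so $A_\mu$ acts on $B'$ through evaluation at the divisor $\mu s$. Hence $B'\otimes_{\overline A_\mu}\overline\cV_\mu$ is a quotient of the fiber of $\cV_\mu(L)$ at $\mu s$. We conclude that
\begin{equation}\label{jump}
r_\mu\ge(|\mu|+1)\,\overline r_\mu\qquad\text{for all }\mu\in P_+.
\end{equation}

Next we compute the ranks at smooth points. Fix two smooth points $\vec x=(x_1,x_2)$ of $\Sigma$, and put $T(\mu):=\sum_\nu P^{(k)}_{\mu,\nu}(1)$. Applying \eqref{fiber} to the divisor $\mu x_1+\mu'x_2$, we get
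$$r_{\mu+\mu'}=\sum_{\nu,\nu'}\dim CC(\vec x,(\nu,\nu'))\,P^{(k)}_{\mu,\nu}(1)\,P^{(k)}_{\mu',\nu'}(1).$$
Hence $\sum_{\mu'\in P_+^k}r_{\mu+\mu'}\le c\,T(\mu)$ for a constant $c$ that does not depend on $\mu$.

The same formula holds for $\overline r_{\mu+\mu'}$, with the numbers $\sN(\nu,\nu')$ of the normalization of $X$ as coefficients. For each $\nu$, there is $\nu'$ with $\sN(\nu,\nu')\ge1$ by \eqref{nonvan}, and $P^{(k)}_{\nu',\nu'}(1)\ge1$. Hence $\sum_{\mu'\in P_+^k}\overline r_{\mu+\mu'}\ge T(\mu)$. Summing \eqref{jump} over the weights $\mu+\mu'$ now gives
$$c\,T(\mu)\ge(|\mu|+1)\,T(\mu).$$
So $T(\mu)=0$ for all but finitely many $\mu$. By Theorem \ref{KL}, the module $L_k(0)$ then has only finitely many weights. This contradicts Theorem \ref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{f4}]
We first recall the classical description of such algebras (cf.\ \cite{Mum}). The hypothesis says that $\Res(g\,df)=0$ for all $f,g\in A$. Fix $g\in A$ with a pole of order $b>0$. If some $f\in A$ had a zero of order $a>0$, then $\Res(g^a\,d(f^b))\ne0$. Hence $A\cap\C[\![\xi]\!]=\C$.

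Let $e$ be the greatest common divisor of the pole orders of the elements of $A$. These orders fill $b/e$ residue classes modulo $b$. Choosing an element of least pole order in each class, we see that $A$ is a free $\C[g]$-module of rank $b/e$. The valuation of $\C(\!(\xi)\!)$ defines a place $p$ of the fraction field of $A$, at which $g$ has a pole of order $b/e$. So $p$ is the only pole of $g$. It follows that $\Spec A=X\setminus\{p\}$ for an integral projective curve $X$ that is smooth at $p$.

The local field at $p$ is a subfield of $\C(\!(\xi)\!)$ of ramification index $e$. Thus $L_k(\la)$ is an integrable module of level $ek$ over the affine Lie algebra at $p$. By Theorem \ref{int}, it is a direct sum of modules $L_{ek}(\nu)$. A direct sum admits a Weyl filtration if and only if each summand does. The result now follows from Theorem \ref{f1}.
\end{proof}

\section{The first Chern class of the multiplicity bundles}

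In this section $X$ is smooth of genus $\gamma$. For a sequence $\vec\mu=(\mu_1,\ldots,\mu_m)$ in $P_+$, we put
$$\tau_a(\vec\mu):=\sum_{\vec\nu}\sN(\vec\nu)\Bigl(\frac{dP^{(k)}_{\mu_a,\nu_a}}{dq}(1)+h_{\nu_a}P^{(k)}_{\mu_a,\nu_a}(1)\Bigr)\prod_{b\ne a}P^{(k)}_{\mu_b,\nu_b}(1).$$
This is the trace of $\deg_a+h_{\nu_a}$ on the right-hand side of \eqref{fiber}, where $\deg_a$ is the degree in the factor $\sK_{\mu_a,\nu_a}$.

Write $\mu=\varpi_{i_1}+\cdots+\varpi_{i_d}$ with $d=|\mu|\ge1$, and put $\tau_a:=\tau_a(\varpi_{i_1},\ldots,\varpi_{i_d})$. For $a<b$, replace the $a$-th and $b$-th entries of this sequence by their sum, and let $\tau_{ab}$ be the value of $\tau$ at the merged entry. Let $Y:=\Sigma^d$, with diagonals $\Delta_{ab}$. Let $\cD$ be the determinant of the pull-back of $\cV_\mu(L)$ along the map
$$Y\longrightarrow\Spec A_\mu,\qquad y\longmapsto\textstyle\sum_a\varpi_{i_a}y_a.$$

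\begin{thm}\label{chern}
In $H^2(Y,\C)$ we have
$$c_1(\cD)=-\sum_{a<b}(\tau_{ab}-\tau_a-\tau_b)\,[\Delta_{ab}].$$
If $\gamma>0$, this class is non-zero for all but finitely many of the $\mu$ with $r_\mu\ne0$.
\end{thm}

The proof uses the Lie algebra $\Theta:=\Der A$ of vector fields on $\Sigma$. The vector fields on a connected smooth affine curve form an infinite-dimensional simple Lie algebra \cite{Jor}. The next lemma is the usual Ward identity. We prove it by the argument of Beilinson--Feigin--Mazur \cite{BFM}.

\begin{lem}\label{ward}
There is a representation $T$ of $\Theta$ on $L$ such that $[T(\zeta),\mathsf a\otimes f]=\mathsf a\otimes\zeta(f)$ for $\mathsf a\in\g$ and $f\in A$, and such that
$$\phi(T(\zeta)u\otimes v)=-\sum_a\phi(u\otimes S_{x_a}(\zeta)v)$$
for all $\vec x$, $\vec\nu$ and $\phi\in CC(\vec x,\vec\nu)^*$. Here $S_{x_a}$ is the Sugawara operator at $x_a$.
\end{lem}

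\begin{proof}
Let $CC(\vec x,\vec\nu)\ne0$; such data exist by \eqref{nonvan}. For $\zeta\in\Der A^\circ$, the operator $\sum_iS_{p_i}(\zeta)+\sum_aS_{x_a}(\zeta)$ normalizes $\g\otimes A^\circ$ by \eqref{sug}. We obtain a projective representation of $\Der A^\circ$ on the finite-dimensional space $CC(\vec x,\vec\nu)$. By simplicity, each $\zeta$ acts by a scalar $c(\zeta)$.

Fields $\zeta,\eta\in\Theta$ are regular at the $x_a$, so \eqref{sug} gives $c([\zeta,\eta])=-\sum_i\kappa_{p_i}(\zeta,\eta)$. Since $\Theta=[\Theta,\Theta]$, the restriction of $c$ to $\Theta$ does not depend on $\vec x$ and $\vec\nu$. Then $T(\zeta):=\sum_iS_{p_i}(\zeta)-c(\zeta)$ has the required properties.
\end{proof}

The operator $T(\zeta)$ preserves $L_\mu$ and $(\gn^-\otimes A)L$. So it acts on $\cV_\mu(L)$, compatibly with the derivation of $A_\mu$ induced by $\zeta$.

\begin{lem}\label{trace}
Let $D=\sum_a\mu_ax_a$, and let $\zeta\in\Theta$ vanish at all the $x_a$. Then the trace of $T(\zeta)$ on $\cV_\mu(L)/\gm_D$ is $\sum_a\zeta'(x_a)\,\tau_a(\vec\mu)$, where $\zeta'(x_a)$ is the coefficient of $t_a\partial_{t_a}$ in $\zeta$.
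\end{lem}

\begin{proof}
The field $\zeta$ preserves $I_N$ and $\gm_D$. We have $-S_{x_a}(\zeta)=\zeta'(x_a)\mathsf L_0+\sum_{j>0}b_j\mathsf L_j$ for some scalars $b_j$. By Lemma \ref{ward} and Proposition \ref{jets}, $T(\zeta)$ acts on $L_{I_N}\cong(L^\loc)_{(z^N)}$ as $\sum_a\zeta'(x_a)(\deg_a+h_{\nu_a})$ plus operators that raise the degree. For $N\gg0$, the fiber \eqref{fiber} is a graded quotient of the weight $\mu$ part of this space. Taking the trace on it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chern}]
We may assume $r_\mu\ne0$. For $\zeta\in\Theta$, let $\zeta^Y$ be the diagonal vector field on $Y$. Through $T$, the Lie algebra $\Theta$ acts on $\cD$ by first order operators with symbols $\zeta^Y$.

Choose a connection on the tangent bundle of the affine curve $\Sigma$. It defines a map $\dv:\Theta\to A$, which has the local form $\dv(f\partial_t)=f'+\beta f$ for some function $\beta$. A direct computation gives $\dv[\zeta,\eta]=\zeta(\dv\eta)-\eta(\dv\zeta)$. Hence subtracting the function $\sum_a\tau_a\,(\dv\zeta)(y_a)$ from the action of $\zeta$ yields a new representation $\varrho$ of $\Theta$ on $\cD$. Lemma \ref{trace} shows:
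\begin{itemize}
\item[($*$)] If the coordinates of $y$ are distinct and $\zeta^Y(y)=0$, then $\varrho(\zeta)$ acts by zero on the fiber $\cD_y$.
\end{itemize}

Let $Y'\subset Y$ be the set of points that lie on at most one diagonal. Its complement has codimension at least two, and $\Delta:=Y'\cap\bigcup\Delta_{ab}$ is a smooth divisor. Near a point of $\Delta_{ab}$, we use a common local coordinate $t$ for the $a$-th and $b$-th factors and write
\begin{equation}\label{logfield}
f(t_a)\partial_a+f(t_b)\partial_b=f(t_b)\,(\partial_a+\partial_b)+\frac{f(t_a)-f(t_b)}{t_a-t_b}\,(t_a-t_b)\partial_a.
\end{equation}
The jets of $\zeta$ at finitely many points can be prescribed freely. So \eqref{logfield} shows that the fields $\zeta^Y$ generate the logarithmic tangent sheaf $T_{Y'}(-\log\Delta)$.

For a local generator $\sigma$ of $\cD$, consider the $\cO_{Y'}$-linear map $\Theta\otimes\cO_{Y'}\to\cO_{Y'}$ given by $\zeta\mapsto\varrho(\zeta)\sigma/\sigma$. By ($*$), it kills the kernel of $\Theta\otimes\cO_{Y'}\to T_{Y'}(-\log\Delta)$ away from $\Delta$, and hence everywhere. Therefore $\cD|_{Y'}$ has a connection $\nabla$ with logarithmic poles along $\Delta$ such that $\nabla_{\zeta^Y}=\varrho(\zeta)$. It is flat, because $\varrho$ is a representation.

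Let $y\in Y'\cap\Delta_{ab}$. Choose $\zeta$ with $\zeta(y_a)=0$ and $\zeta'(y_a)=1$ that vanishes to second order at the remaining coordinates. By \eqref{logfield}, the residue of $\nabla$ at $y$ is the scalar by which $\varrho(\zeta)$ acts on $\cD_y$. By Lemma \ref{trace}, it equals $\tau_{ab}-\tau_a-\tau_b$. The first Chern class of a line bundle with a flat logarithmic connection is minus the sum of the classes of the polar divisors, weighted by the residues \cite[Appendix B]{EV}. Since $H^2(Y,\C)\cong H^2(Y',\C)$, this proves the formula.

Now let $\gamma>0$, and suppose that $c_1(\cD)=0$. Choose two loops in $\Sigma$ that cross transversally exactly once. Let $y_a$ and $y_b$ run over these loops, and fix the other coordinates at distinct points away from them. The resulting torus meets $\Delta_{ab}$ transversally in one point and misses the other diagonals. So the classes $[\Delta_{ab}]$ are linearly independent, and all residues of $\nabla$ vanish. Thus $\nabla$ is regular on $Y'$, and it extends to $Y$ by Hartogs' theorem.

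Take $y=(x,\ldots,x)$, and take $\zeta$ with $\zeta(x)=0$ and $\zeta'(x)=1$. Then $\zeta^Y(y)=0$, so $\varrho(\zeta)=\nabla_{\zeta^Y}$ acts by zero on $\cD_y$. By Lemma \ref{trace}, this means that
\begin{equation}\label{additive}
\tau_1\bigl((\mu)\bigr)=\tau_1+\cdots+\tau_d.
\end{equation}
Each $\tau_a$ is a sum of $r_\mu$ eigenvalues of $\deg+h_\nu$ on the spaces $\sK_{\varpi_i,\nu}$. These spaces are finite-dimensional and finite in number, so $\tau_a\le c'r_\mu$ for a constant $c'$ independent of $\mu$. By Theorem \ref{int}, every degree in $\sK_{\mu,\nu}$ is at least $(\mu,\mu)/2k-c''$ for another such constant $c''$. Hence \eqref{additive} implies
$$\frac{(\mu,\mu)}{2k}-c''\le c'\,|\mu|.$$
Only finitely many $\mu\in P_+$ satisfy this inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{f3}]
The module $L$ has infinitely many weights, and its Weyl filtration is separated. So $r_\mu\ne0$ for infinitely many $\mu$, and the first assertion follows from Theorem \ref{chern}. If $\gr_\mu L$ is a direct sum of global Weyl modules, then all the summands are $W_A(\mu)$, and $\cV_\mu(L)$ is free. If this holds for all $\mu$, then $X$ is smooth by Theorem \ref{sing}, and it has genus zero by the first assertion. For $n=1$, the converse is Theorem \ref{KL}.
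\end{proof}

\begin{cor}
Let $\g$ be simply-laced and let $k=1$. Then $r_\mu=|P/Q|^\gamma$ if $\mu\in\la_1+\cdots+\la_n+Q$, and $r_\mu=0$ otherwise. Moreover,
$$c_1(\cD)=-r_\mu\sum_{a<b}(\varpi_{i_a},\varpi_{i_b})\,[\Delta_{ab}].$$
\end{cor}

\begin{proof}
Here the fusion ring is $\Z[P/Q]$, and $h_\nu=(\nu,\nu)/2$. By \cite[Theorem 4.1]{KL}, we have $P^{(1)}_{\mu,\nu}(q)=q^{((\mu,\mu)-(\nu,\nu))/2}$ if $\mu\in\nu+Q$, and it is zero otherwise. So \eqref{rank} gives the value of $r_\mu$, and $\tau_a(\vec\mu)=r_\mu(\mu_a,\mu_a)/2$. The formula for $c_1(\cD)$ follows from Theorem \ref{chern}.
\end{proof}

\end{document}
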